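# The Full Lyapunov Spectrum on the Repeller of a Dilute Random Lorentz Gas with Frozen Scatterers, in Any Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine each positive Lyapunov exponent on the repeller of an open, dilute, random Lorentz gas in any dimension $d\ge2$. The result is proved for the deterministic motion among fixed scatterers, with time taken to infinity before the density is lowered. It holds in every bounded convex region, whatever its size compared to the mean free path. The scatterers are assumed to exclude each other up to a fixed, sufficiently large multiple of their radius. The exponents are those of a product of matrices along a random flight conditioned never to escape. The escape rate and the entropy are obtained independently. For large regions we derive the correction of order $L^{-2}$ to every exponent. In two and three dimensions this proves, for the present ensemble, the formulas of van Beijeren, Latz and Dorfman.

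## I. Introduction

A point particle moving among fixed hard spheres in a region $V$ with absorbing walls eventually leaves $V$, unless it tends to the repeller $\mathcal R$, the set of trajectories that stay inside forever. The method of Gaspard and Nicolis [1] connects transport to chaos through the relation

$$\gamma=\sum_{i=1}^{d-1}\lambda_i(\mathcal R)-h_{KS}(\mathcal R) \tag{1}$$

between the escape rate, the positive Lyapunov exponents and the Kolmogorov–Sinai entropy.

Van Beijeren, Latz and Dorfman [2], following [3,4], calculated the $\lambda_i(\mathcal R)$ for randomly placed scatterers in $d=2,3$, to second order in the inverse size of $V$. De Wijn and van Beijeren [5] found the spectrum of the closed system in all dimensions. Van Beijeren and Mülken [6] found the sum of the exponents and the entropy on the repeller in all dimensions. Their method uses the total stretching factor, so it does not separate the exponents.

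All these calculations replace the billiard by a random flight without recollisions. This is a serious assumption on the repeller. A surviving particle meets the same finitely many scatterers again and again, and survival is exponentially unlikely, so rare features of the configuration could dominate. Derivations of the Lorentz–Boltzmann equation [7,8] cover times that are bounded in terms of the density, and do not reach this regime. The rigorous work on repellers of dispersing billiards known to us mainly concerns small holes [9] or scatterers that do not eclipse one another [10].

The purpose of this paper is to derive the whole spectrum on the repeller from the dynamics. We go beyond [2,6] in three ways.

1. The configuration is frozen, and neither molecular chaos nor ergodicity is assumed.
2. Every individual exponent is obtained, in every dimension.
3. No gradient expansion is needed, so boundary layers and small systems are included.

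There is one restriction. The centres are kept a distance $Ka$ apart, where $a$ is the radius and $K$ is a sufficiently large constant depending only on $d$. Mere non-overlap would be $K=2$. The limiting formulas do not depend on $K$.

Several tools are borrowed. The conditioned random flight is known in neutron transport [11], as is the diffusion limit of its eigenvalue [12]. Following a plane along a matrix product goes back to Furstenberg [13]. Our weighted count of wave fronts is in the spirit of the growth lemmas for billiards [14]. A different functional, designed for the anisotropy of fronts near grazing collisions [15], was recently used to prove exponential mixing of closed three-dimensional billiards [16].

Section II defines the model and the averages on the repeller. Section III states the main theorem and deduces it from a comparison between the billiard and the random flight, which is proved in Section IV. Section V treats large systems, and Section VI contains a discussion. Two probabilistic lemmas are proved in the appendices.

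## II. Averaging on the repeller

We take the speed and the mean free path as units. Let $V\subset\mathbb R^d$ be bounded, open and convex, and let $\omega$ be the volume of the unit ball in $\mathbb R^{d-1}$. The centres form a Poisson process of density $\rho=1/(\omega a^{d-1})$ in a bounded open container containing $\overline V$, conditioned on all mutual distances being at least $Ka$, with $K\ge4$ fixed. Put

$$\eta=a^{1/(2d^2)},\qquad r=a/\eta .$$

The particle starts in a uniformly random direction from a point $x_0\in V$ at distance at least $4r$ from all centres. This excludes a vanishing fraction of $V$. The particle is absorbed at $\partial V$, and $P(t)$ denotes its survival probability in the given configuration.

Constants $C,c>0$ do not depend on $a$, and $C_d$ depends on $d$ only. Constants $C(a),c(a)$ may depend on $a$, but not on time or on the number of collisions.

Consider a collision with incoming velocity $v$ and outward normal $n$, followed by a flight of length $\tau$. We call this a *step*. Write $z=-n\cdot v>0$, $R=1-2nn^T$, $v'=Rv$, and

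$$S=z(1-v'v'^T)+z^{-1}(n-zv')(n-zv')^T. \tag{2}$$

On $v'^\perp$, the matrix $S$ has the eigenvalue $1/z$ in the scattering plane and $z$ in the other directions.

Let $B$ be the curvature matrix, just before the collision, of the wave front issued from $x_0$. It is the inverse of the radius of curvature matrix of [2]. The standard rules [4,15] say that the step multiplies transverse displacements by $U$ and replaces $B$ by $B'$, where

$$Y=S+\tfrac a2RBR,\qquad U=\frac{2\tau}a\Big(Y+\frac a{2\tau}\Big)R,\qquad \frac a2B'=\Big(\frac{2\tau}a+Y^{-1}\Big)^{-1}. \tag{3}$$

In particular $0<B'\le1/\tau$. Since all flights exceed $a$, the eigenvalues of $Y+a/2\tau$ lie in $[z,2/z]$. We put $J=|\det U|$.

Let $M(t)$ be the derivative of the transverse position with respect to the initial direction, taken just before the last collision preceding $t$. It is the product of the matrices $U$, multiplied by the length of the first flight. The product $\|\wedge^kM(t)\|$ of its $k$ largest singular values measures the sum of the $k$ largest exponents. As in [2], the repeller is selected by conditioning on survival.

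We now define the corresponding random flight. Fix $1\le k\le d-1$. A state is $Z=(x,v,\xi)$, with $x\in\overline V$ and $\xi$ a $k$-dimensional subspace of $v^\perp$. In one step we draw $n$ with density $z/\omega$ and an independent exponential time $\tau$ of mean one, and set

$$Z'=(x+\tau v',\,v',\,SR\xi).$$

The outgoing velocity has density $\sigma=z^{3-d}/(2^{d-1}\omega)$. The logarithm of the factor by which $SR$ multiplies volumes in $\xi$ is [5]

$$F_k=\Big(\frac k2-1\Big)\ln X+\frac12\ln\big[p+X^2(1-p)\big],\qquad X=z^2. \tag{4}$$

Here $p$ is the squared projection on $\xi$ of the unit vector along $n+zv$. For any given $Z$, the variables $X$ and $p$ are independent, with laws $\mathrm{Beta}(1,\frac{d-1}2)$ and $\mathrm{Beta}(\frac k2,\frac{d-1-k}2)$. For $k=d-1$ we have $p=1$.

For a function $g$ of the step, define

$$T_g\Psi(Z)=E\big[e^g\Psi(Z');\ x'\in V\big]. \tag{5}$$

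These operators preserve continuity. For $g=b\tau$ they also have a smoothing property. The point $x'$ has density $\sigma e^{-\tau}\tau^{1-d}$. Removing the steps with $\tau<\epsilon$ or $z<\epsilon$ removes a mass $O(\epsilon)$ and leaves a density whose derivatives are $O(\epsilon^{-C_d})$. Hence $T_{b\tau}$ preserves Hölder continuity of functions of $(x,v)$, even with a factor $\tau$ or $\ln\tau$ inserted. The two collision points of a double step determine its final $(x,v)$, so $T_{b\tau}^2$ maps bounded functions of $(x,v)$ to Hölder functions. The exponents that arise depend on $d$ only.

Thus $T_{b\tau}^2$ is compact and strongly positive on continuous functions of $(x,v)$. The spectral radius increases continuously with $b$, from a value below one at $b=0$ to infinity. By the Krein–Rutman theorem there are a unique $\gamma>0$ and a strictly positive Hölder function $H(x,v)$, unique up to a factor, with

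$$T_{\gamma\tau}H=H. \tag{6}$$

The number $\gamma$ is the decay rate of the Lorentz–Boltzmann equation in $V$. The flight conditioned never to escape has the transition operator $\mathcal P\Psi=H^{-1}T_{\gamma\tau}(H\Psi)$.

Appendix B shows that a power of $\mathcal P$ dominates a fixed multiple of a fixed probability measure, uniformly in the initial state. By Doeblin's theorem, $\mathcal P$ has a unique stationary law $\pi$, approached geometrically and uniformly. For a function $\Phi$ of the step, we define its average per unit time on the repeller by

$$\langle\Phi\rangle=E_\pi\Phi/E_\pi\tau. \tag{7}$$

## III. The Lyapunov exponents

Put

$$\nu_{\mathcal R}=\langle1\rangle,\qquad A_k=k\langle\ln\tau\rangle+\langle F_k\rangle,\qquad \Lambda_k=k\nu_{\mathcal R}\ln\frac2a+A_k. \tag{8}$$

The numbers $\nu_{\mathcal R}$ and $A_k$ depend only on $d$ and $V$.

**Theorem 1.** *There are $K_d$ and $\kappa>0$, depending only on $d$, with the following property. Fix $K\ge K_d$, $V$ and $\varepsilon>0$. For all sufficiently small $a$, outside a set of configurations of probability at most $Ca^{1/2}$, the following hold for every allowed $x_0$.*

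*(i) For all $t\ge0$,*
$$c(a)e^{-(\gamma+a^\kappa)t}\le P(t)\le C(a)e^{-(\gamma-a^\kappa)t}.$$

*(ii) For each $k$, the probability that*
$$\big|t^{-1}\ln\|\wedge^kM(t)\|-\Lambda_k\big|>\varepsilon,$$
*conditional on survival up to $t$, tends to zero exponentially as $t\to\infty$.*

*(iii) An itinerary is the ordered list of scatterers hit before $t$. Let $\mathcal N(t)$ be the least number of itineraries that together carry half of the conditional probability. Then*
$$\limsup_{t\to\infty}\big|t^{-1}\ln\mathcal N(t)-(\Lambda_{d-1}-\gamma)\big|\le\varepsilon.$$

In this sense the exponents on the repeller are $\lambda_k(\mathcal R)=\Lambda_k-\Lambda_{k-1}+o(1)$, with $\Lambda_0=0$. Part (iii) is Eq. (1), with entropy measured by covering numbers as in [17].

To follow planes in the billiard, divide the initial directions into finitely many patches with smooth orthonormal frames. Let $\xi$ initially be spanned by $k$ frame vectors, and transport it by (3). Let $\hat F_k$ be the logarithm of the volume factor of $(Y+a/2\tau)R$ on $\xi$. Up to a bounded error, $\ln\|\wedge^kM(t)\|$ is the maximum, over the finitely many choices of initial plane, of

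$$\sum_{\rm steps}\big[k\ln(2\tau/a)+\hat F_k\big]. \tag{9}$$

We use weights

$$g=b\tau+s_0+s_1\ln\tau+s_2F_k, \tag{10}$$

with $|b-\gamma|\le1$, $|s_0|\le1$, $|s_1|\le1/\ln(1/a)$ and $|s_2|\le1/(4d)$. In the billiard, $F_k$ is replaced by $\hat F_k$, and $g_i$ is the weight of step $i$. For billiard steps we then have $e^g\le Cz^{-1/4}$. If $\tau\le2r$, the constant can be taken to be $C_d$.

**Proposition 2.** *There are $K_d$ and $\kappa_0>0$, depending only on $d$, such that the following holds for $K\ge K_d$, with a constant $C_*$, for small $a$ and outside a set of configurations of probability at most $Ca^{1/2}$. Let $\Psi$ be continuous, with $\frac12\inf H\le\Psi\le2\sup H$. Let $\varepsilon_\Psi$ be $a^{\kappa_0}$ plus the largest oscillation of $\Psi$ over distances $a^{\kappa_0}$.*

*(a) If $T_g\Psi\le\Psi-C_*\varepsilon_\Psi$, then for every $j$ the billiard satisfies*
$$E\big[e^{g_1+\dots+g_j};\ \text{at least $j+1$ collisions before escape}\big]\le C(a).$$

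*(b) If $T_{b\tau}H\ge H+C_*\varepsilon_H$, then $P(t)\ge c(a)e^{-b(1+C\eta)t}$.*

*Proof of Theorem 1(i),(ii).* A particle alive at time $t$ has made at most $t/a$ collisions, and the total length of its completed steps is $t+O(1)$. The mean of $\tau$ under $\mathcal P$ is bounded below, uniformly in the state. So lowering $b$ from $\gamma$ to $\gamma-b'$ decreases $T_{b\tau}H$ by at least $cb'$, and raising $b$ has the opposite effect. Since $H$ is Hölder, $\varepsilon_H$ is bounded by a power of $a$. Proposition 2 with $\Psi=H$, and a sum over $j$ in (a), give (i) for sufficiently small $\kappa$.

For (ii), let $\Phi$ be one of $1$, $\ln\tau$, $F_k$. Let $\bar\Phi(Z)$ be the one-step mean of $\Phi-\langle\Phi\rangle\tau$ under $\mathcal P$. Its $\pi$-mean vanishes, so $\Xi=\sum_{j\ge0}\mathcal P^j\bar\Phi$ is continuous and satisfies $\Xi=\bar\Phi+\mathcal P\Xi$. For $\Phi=1$ or $\ln\tau$ it does not depend on $\xi$, and it is Hölder because $\Xi=\bar\Phi+\mathcal P\bar\Phi+\mathcal P^2\Xi$. Take

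$$\Psi=H(1+s\Xi),\qquad g=(\gamma-b')\tau+s(\Phi-\langle\Phi\rangle\tau).$$

Each $\Phi$ has an exponential moment, uniformly in the state. Taylor expansion therefore gives

$$T_g\Psi\le\Psi-cb'+C(s^2+b'^2).$$

Part (a) applies with $b'=C'(s^2+\varepsilon_\Psi)$. Use it for both signs of $s$, apply Markov's inequality, sum over $j$ and divide by the lower bound in (i). Conditional on survival, the probability that $|\sum_{\rm steps}\Phi-\langle\Phi\rangle t|>\varepsilon't$ is then at most

$$C(a)(1+t)\exp\big[-(|s|\varepsilon'-b'-a^\kappa)t\big]. \tag{11}$$

For $\Phi=1$ and $\ln\tau$, decrease $\kappa$ if necessary so that $\varepsilon_\Psi\le Ca^\kappa$. Choose $|s|=a^{\kappa/2}$, and let $\varepsilon'$ be a large multiple of $a^{\kappa/2}$. This error remains negligible after multiplication by $\ln(2/a)$.

For $\Phi=F_k$, take $\varepsilon'=\varepsilon/2$, let $|s|$ be a small fixed multiple of $\varepsilon$, and use $\varepsilon_\Psi\to0$. In all cases (11) decays exponentially. Insertion in (9) proves (ii). ∎

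Part (iii) is proved at the end of the next section.

## IV. Comparison of the billiard with the random flight

We cut the wave front into pieces and give each piece a value. The aim is to show that the total value, weighted by the inverse expansion, cannot grow. Ordinary steps are compared accurately with the random flight. Grazing collisions and close pairs of scatterers need only a rough bound, because they carry little weight.

### A. Scales and configurations

Put $\delta=\eta^{1/N}$, $\theta=\delta^{1/N}$ and $\mathcal L=\ln(1/a)$. Choose $N=N(d)$ so large that each of the finitely many powers of $1/\theta$ met below is smaller than $\delta^{-1/2}$, and each such power of $1/\delta$ is smaller than $\eta^{-1/8}$. Then choose $\kappa_0$ so small that all resulting error terms are at most $a^{\kappa_0}$.

By projecting square grids from the faces of a cube, divide the unit sphere into *cells* of diameter at most $\delta$, and into *fine cells* of diameter at most $\delta^2$. A cell of normals defines a *patch* on each scatterer. Choose a spatial grid that comes within $a\delta$ of every point. All of the following statements refer to a fixed, sufficiently large ball around $V$.

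**Lemma 3.** *Outside an event of probability at most $Ca^{1/2}$, the centres form a subset of a set $\Pi$ whose points are labelled safe or unsafe, with these properties.*

*(S0) A safe point has no other point of $\Pi$ within $4r$. Safe points in the container are centres.*

*(S1) A cylinder of volume $\mathcal V$, with length and radius at least $a$, contains at most $C(\rho\mathcal V+\mathcal L)$ points of $\Pi$ and at most $C(\eta\rho\mathcal V+\mathcal L)$ unsafe ones.*

*(S2) No ball of radius $2r$ contains more than $d$ points of $\Pi$.*

*(S3) Let $y$ be a grid point, and consider only the points of $\Pi$ farther than $r$ from $y$. Suppose that the ray $y+\tau v$ enters the ball of radius $a$ around one of them, at distance $\tau$ and with normal $n$. Call this entry $\pm$-clear if none of the others is within $a(1\mp4\delta)$ of the segment traversed. Let $\mu_y^\pm$ be the measure on $(v,\tau,n)$ obtained by counting $\pm$-clear entries and integrating over $v$. If $I$ is the product of a fine cell, a grid interval of length $\delta$ in $[\theta/2,\operatorname{diam}V+1]$, and a cell, then*

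$$\mu_y^\pm(I)=(1+O(\delta))\int_Ie^{-\tau}\frac{(-n\cdot v)_+}\omega\,dv\,d\tau\,dn+O(\eta^{1/4}).$$

The proof is in Appendix A. Summing (S1) over dyadic distances shows that the balls of radius $2a$ around unsafe points farther than $r$ from $y$ subtend a solid angle $O(\eta\mathcal L)$. Each ray meets $O(\mathcal L)$ balls. Consequently,

$$\text{rays passing within $2a$ of these unsafe points carry $\mu_y^\pm$-mass }O(\eta\mathcal L^2). \tag{12}$$

### B. Fronts and pieces

Write $W=(v,aB,\xi)$, identifying $\xi$ with its orthogonal projector. A *front* of generation $i$ is a set of initial directions whose trajectories hit the same first $i$ scatterers inside $V$. It carries a unit vector $u$ and numbers $0<\beta\le1$ and $\Gamma$ such that, just before collision $i$,

$$|v-u|\le16\beta,\qquad aB\ge\beta,\qquad |W-\tilde W|\le\Gamma|n-\tilde n|. \tag{13}$$

The tilde denotes any second trajectory of the front. Let $\ell$ be the distance between the last two centres, or between $x_0$ and the first centre. We shall always have $\beta\le a/\ell$. For the finitely many fronts of generation one, (13) holds with $\beta=a/4\ell$ and $\Gamma\le C(a)$.

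Fronts are cut into *pieces* as follows.

- If the scatterer is safe and $\Gamma\le1$, each occupied cell on which $-n\cdot u\ge\theta$ gives a *regular* piece. On it $z\ge\theta/2$, since $|v-u|=O(\eta)$. The remainder has $z\le2\theta$ and is cut into dyadic classes $\zeta/2<z\le\zeta$, with $\zeta\le4\theta$.
- Otherwise the whole front is cut into dyadic classes, with $\zeta=1,\frac12,\dots$.

Dyadic classes are called *irregular* pieces and are kept even when empty. The trajectories of a piece that go on to the same scatterer, the *target*, inside $V$ form a new front, which may be subdivided as described below. Its pieces are the *children* of the original piece. We now update the labels.

**The label $\Gamma$.** For two trajectories with the same itinerary, consider $(x-\tilde x)\cdot(v-\tilde v)$ at corresponding collisions. It vanishes at the source. A collision increases it by $a(z+\tilde z)|n-\tilde n|^2$, and a flight increases it by $\frac12(\tau+\tilde\tau)|v-\tilde v|^2$.

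Write $\Delta$ and $\Delta'$ for $|n-\tilde n|$ at two successive collisions, with $z,\tilde z\ge\zeta/2$ at the first. Since $\tau,\tilde\tau\ge\ell/2$,

$$a\zeta\Delta^2+\tfrac12\ell\,|v'-\tilde v'|^2\le a\Delta'|v'-\tilde v'|.$$

It follows that

$$\Delta\le\Big(\frac{2a}{\ell\zeta}\Big)^{1/2}\Delta'. \tag{14}$$

In particular, the itinerary and the last normal determine the trajectory.

By (2) and (3), $W'$ is obtained from $W$, $n$ and $a/\tau$ by a bounded number of sums, products and inversions of matrices whose norms are bounded by powers of $C_d/\zeta$. Also $|a/\tau-a/\tilde\tau|\le4(a/\ell)^2(\Delta+\Delta')$. Hence we may take

$$\Gamma'=C_d\,\zeta^{-m}(a/\ell)^{1/2}(1+\Gamma), \tag{15}$$

where $m\ge1$ depends only on $d$. For a regular piece we use $\zeta=\theta$ and $\ell\ge4r$, which gives $\Gamma'\le1$.

**The labels $u$ and $\beta$.** The directions of arrival are within $4a/\ell$ of the line joining the centres. After a regular piece, (3) allows us to take this direction as $u'$, with $\beta'=a/4\ell$.

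After an irregular piece, put $\beta_+=\beta+\zeta$. Then $2Y\ge\beta_+$, and the outgoing directions are within $16\beta_+$ of $u$. By (3),

$$aB'\ge\beta':=(2\ell/a+1/\beta_+)^{-1}.$$

The directions of arrival lie in a ball of radius $\min(16\beta_+,4a/\ell)\le32\beta'$. Subdividing the new front into at most $C_d$ fronts therefore restores (13).

### C. Values

Choose cutoffs $0\le\chi^\pm(x',\tau)\le1$ with Lipschitz constants $O(1/\theta)$, vanishing for $\tau\le\theta$, as follows.

- The function $\chi^+$ vanishes outside the $2\theta$-neighbourhood of $V$. For $\tau\ge2\theta$ it equals one on the $\theta$-neighbourhood.
- The function $\chi^-$ vanishes unless $x'$ lies at depth at least $\theta$ in $V$. For $\tau\ge2\theta$ it equals one at depth at least $2\theta$.

Define

$$G^\pm(Z,n)=\int_0^\infty e^{-\tau+g}\chi^\pm(x',\tau)\Psi(Z')\,d\tau .$$

Both $\Psi$ and $G^\pm$ are extended to positions outside $\overline V$ by projection onto $\overline V$.

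The shell around $\partial V$ has volume $O(\theta)$. The weighted density of $x'$ has an integrable power greater than one, depending only on $d$. Hölder's inequality gives

$$\int G^\pm(Z,n)\frac z\omega\,dn=T_g\Psi(Z)+O(\varepsilon_\Psi). \tag{16}$$

For $z\ge\theta/4$, a change of $(Z,n)$ by $O(\delta\theta^{-C_d})$ changes $G^\pm$ by $O(\varepsilon_\Psi z^{-1/4})$.

For a regular piece with cell $\mathsf c$, put $m(\mathsf c)=\omega^{-1}\int_{\mathsf c}(-n\cdot u)\,dn$, and take $(Z,n)$ from any of its trajectories. We assign the values

$$\mathrm{val}=\begin{cases}m(\mathsf c)\,\big[G^+(Z,n)+C_1\varepsilon_\Psi z^{-1/4}\big]&\text{(regular)},\\[2pt] C_0\,\zeta^{1/2}(1+\Gamma)^\alpha,\qquad \alpha=1/(4m)&\text{(irregular)}.\end{cases}$$

The constants $C_0$, $C_1$ and $C_*\ge C_1$ will be chosen in this order. The hypothesis of (a) implies $C_1\varepsilon_\Psi\le2\sup H$. So the regular pieces of any one front have total value at most a constant $C$ that is independent of these choices.

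We claim that every piece satisfies

$$\sum_{\rm children}\Big(\sup\frac{e^g}J\Big)\,\mathrm{val}(\text{child})\le\mathrm{val}(\text{piece}). \tag{17}$$

The supremum is over the trajectories of the piece that go to the child's scatterer.

### D. The step from an irregular piece

Since $2Y\ge2S+\beta$, Eq. (3) gives $J\ge(2\tau/az)(1+\tau\beta_+/a)^{d-2}$. Therefore

$$\frac{e^g}J\le C\zeta^{3/4}\,\frac a\ell\Big(1+\frac{\ell\beta_+}a\Big)^{2-d}. \tag{18}$$

Targets at distances between $\ell$ and $2\ell$, with $\ell\ge r$, lie in a cylinder of length $O(\ell)$ and radius $O(a+\ell\beta_+)$. By (S1), their number is at most $C[\ell(1+\ell\beta_+/a)^{d-1}+\mathcal L]$. Their total weight (18) is thus at most

$$C\zeta^{3/4}\,(a+\ell\beta_++a\mathcal L/\ell).$$

Summing over dyadic $\ell$ gives $C\zeta^{3/4}$. The same calculation for unsafe targets gives $C\zeta^{3/4}\eta\mathcal L$.

By (S2), at most $d-1$ targets are closer than $r$. They are unsafe, and their total weight is at most $C_d\zeta^{3/4}/K$. This is the only place where $K$ must be large.

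By (15), the total value of the children on one target is at most

- $C_dC_0\,\zeta^{-1/4}(1+\Gamma)^\alpha$ if the target is unsafe;
- $C_dC_0\,\eta^{\alpha/2}\zeta^{-1/4}(1+\Gamma)^\alpha$ if it is safe and $\Gamma'>1$;
- $C+C_dC_0\theta^{1/2}$ if it is safe and $\Gamma'\le1$.

The left side of (17) is therefore at most

$$\zeta^{1/2}(1+\Gamma)^\alpha\big[C+C_0\big(C_d/K+o(1)\big)\big].$$

Choosing $K_d\ge4C_d$ and $C_0\ge4C$ proves (17) for small $a$.

### E. The step from a regular piece

Here the incoming and outgoing flights both exceed $3r$. Hence

$$J=(2\tau/a)^{d-1}z^{d-3}\big(1+O(\eta/\theta)\big),\qquad \hat F_k=F_k+O(\eta/\theta). \tag{19}$$

Because $\Gamma\le1$, the state varies by $O(\delta)$ over the piece. The state of each child therefore differs by $O(\delta\theta^{-C_d})$ from the random flight image $Z'$ of $(Z,n)$ with the same flight length.

Let $y$ be a grid point within $2a\delta$ of the whole patch, and let $\mathcal D=\{Ru:n\in\mathsf c\}$. Let $\mathcal D^+$ be the union of the fine cells within $\delta^2$ of $\mathcal D$. Let $\mathcal D^-$ be the union of those at depth at least $\delta^2$ inside $\mathcal D$. The map $n\mapsto Ru$ has Jacobian $2^{d-1}z^{d-2}$ and is bi-Lipschitz on $\mathsf c$ with constants $O(1/\theta)$. Thus

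$$\sigma|\mathcal D^\pm|=m(\mathsf c)\big(1+O(\delta\theta^{-C_d})\big). \tag{20}$$

All targets are seen from $y$ in directions belonging to $\mathcal D^+$.

We first dispose of the exceptional children. By (19), $1/J\le C\sigma(a/\ell)^{d-1}$. Apply (S1) to the cone over each fine cell of $\mathcal D^+$ and sum over dyadic distances. The sum of $\sup J^{-1}$ is then

- $O(m(\mathsf c))$ over all targets;
- $O(\theta\,m(\mathsf c))$ over targets with $\ell\le4\theta$;
- $O(\eta^{1/2}m(\mathsf c))$ over unsafe targets.

The irregular pieces on a safe target have total value $O(\theta^{1/2})$. So irregular children and children with $\ell\le4\theta$ together contribute $O(\theta^{1/2}z^{-1/4}m(\mathsf c))$ to (17).

Consider now a remaining child, with cell $\mathsf c'$. Its patch subtends at $y$ the solid angle $\omega(a/\tau)^{d-1}m(\mathsf c')(1+O(\eta/\theta))$. By (19),

$$m(\mathsf c')/J=\sigma\times(\text{this solid angle})\times\big(1+O(\delta/\theta)\big). \tag{21}$$

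Some true trajectory reaches this patch. Every segment from $y$ to the patch is within $2a\delta$ of its flight. Every such segment is therefore $+$-clear, unless it is blocked by a point of $\Pi$ that is not a centre. Those points are unsafe and are covered by (12).

The sum over these children is thus bounded by an integral against $\sigma\mu_y^+$ over directions in $\mathcal D^+$. We evaluate it with (S3), (20) and the continuity of $G^+$. The left side of (17) is at most

$$m(\mathsf c)\int d\tau\,e^{-\tau+g}\chi^+\int dn'\,\frac{z'}\omega\big[G^+(Z',n')+C_1\varepsilon_\Psi z'^{-1/4}\big]+C\varepsilon_\Psi z^{-1/4}m(\mathsf c). \tag{22}$$

The last constant does not depend on $C_1$, and we take $C_1$ larger than it. By (16) and the hypothesis of (a), the inner integral is at most $\Psi(Z')$ once $C_*$ is large enough. The first term of (22) is then at most $m(\mathsf c)G^+(Z,n)$. This proves (17).

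### F. Proof of Proposition 2(a)

Give each piece a weight equal to the product of the suprema in (17) along its ancestry. By induction,

$$\sum_{\text{generation }j+1}\text{weight}\times\mathrm{val}\le C(a)\qquad\text{for all }j. \tag{23}$$

By (14), we may use the last normal as integration variable on a piece. The measure of initial directions becomes

$$\frac{a^{d-1}z\,dn}{\tau_0^{d-1}J_1\cdots J_j}, \tag{24}$$

where $\tau_0$ is the length of the first flight. The integral of $z\,dn$ over a piece is at most $C(a)$ times its value. Hence (23) implies (a). ∎

### G. Proof of Proposition 2(b)

Now $g=b\tau$ and $\Psi=H$. We build a tree of itineraries and then show that all of them occur.

A node consists of a list of safe scatterers and a cell $\mathsf c$ on the last one. Let $u$ be the direction to the last centre from the previous centre, or from $x_0$. We require that $-n\cdot u\ge\theta$ on $\mathsf c$, and that the patch lie at depth at least $\theta/2$ in $V$. Define $y$ and $\mathcal D$ as above. The children of the node are all its extensions by one scatterer and cell that meet these requirements and satisfy two further conditions:

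- the new centre is at distance $\ell\ge\theta/2$ from the old one, in a direction belonging to $\mathcal D$;
- some segment from $y$ to the new patch is $-$-clear.

The roots are defined in the same way from $x_0$, with no restriction on the direction.

Give a node the value $m(\mathsf c)[G^-(Z,n)-C_1\varepsilon_H]_+$, where $Z$ consists of its centre and $u$, and $n\in\mathsf c$. Give a step the weight $e^{b\ell}/J_+$, where $J_+$ is the upper bound for $J$ in (19), evaluated at the centres.

Consider a $-$-clear entry on a safe scatterer, with direction in $\mathcal D^-$, with $\chi^->0$ and with $z'\ge2\theta$. Every such entry belongs to a child. Therefore (12), (S3), (20) and (21) give the counterpart of (22): the weighted value of the children is at least

$$m(\mathsf c)\int d\tau\,e^{(b-1)\tau}\chi^-\int dn'\,\frac{z'}\omega\big[G^-(Z',n')-C_1\varepsilon_H\big]-C\varepsilon_Hm(\mathsf c).$$

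By (16) and the hypothesis of (b), the inner integral is at least $H(Z')$ for large $C_*$. So (17) holds with the inequality reversed. The same use of (S3) at $x_0$ shows that the roots have total value at least $c(a)$.

Stop each branch when the sum of its lengths $\ell$ first exceeds $(1+C\eta)t$. The resulting tree is finite, so the stopped nodes have total weighted value at least $c(a)$.

Fix a stopped node and any point of its last patch. Minimize the length of a polygon from $x_0$ to this point, with one vertex in each intermediate closed ball. Its edges are within $O(\eta)$ of the directions joining the centres, so consecutive edges differ by at least $\theta$. Each vertex must therefore lie on its sphere and obey the law of reflection, with a normal within $O(\eta/\theta)<\delta$ of the prescribed cell.

Each edge is within $3a\delta$ of a $-$-clear segment, so it misses all other scatterers. The polygon is thus a billiard trajectory. It lies in $V$ by convexity, and its length exceeds $t$.

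The whole last patch is reached in this way. By (24), the node accounts for a measure of initial directions of at least

$$c(a)\,e^{-b(1+C\eta)t}\times\text{weight}\times\text{value}.$$

The centres determine all cells except the last, so different stopped nodes give disjoint sets of trajectories. Summation proves (b). ∎

### H. Proof of Theorem 1(iii)

Call a survivor *typical* if $|\det M(t)|$ lies between $e^{(\Lambda_{d-1}\pm\varepsilon/2)t}$. By (ii), applied with $\varepsilon/2$, typical survivors have conditional probability tending to one.

By (24), the typical survivors with a given itinerary have measure at most $C(a)e^{-(\Lambda_{d-1}-\varepsilon/2)t}$. Together with (i), this gives the lower bound on $\mathcal N(t)$.

For the upper bound, use (23) with $\Psi=H$ and $g=(\gamma-a^\kappa)\tau$. Every front has total value at least $c(a)$, because empty dyadic classes were kept. A front containing a typical survivor has weight at least $c(a)e^{(\gamma-a^\kappa-\Lambda_{d-1}-\varepsilon/2)t}$. Summing over the at most $t/a$ generations bounds the number of such fronts, and hence $\mathcal N(t)$. ∎

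## V. The Lyapunov exponents of a large system

We now evaluate (8) for $V=LV_0$, with $V_0$ fixed and $L\to\infty$. Let $q^2\propto L^{-2}$ be the lowest Dirichlet eigenvalue of $-\nabla^2$ in $V$, and let $\mathcal C$ be Euler's constant. The symbol $E$ denotes the average over the Beta variables in (4).

**Theorem 4.** *As $L\to\infty$, we have $\gamma=Dq^2(1+o(1))$, with $D=(d+1)/4d$, and*

$$\nu_{\mathcal R}=1+\gamma+o(\gamma),\qquad A_k=(1+\gamma)\,(EF_k-k\mathcal C)-c_k\gamma+o(\gamma),$$

*where*

$$c_k=\frac{k(d-1)}{2(d+1)}+E\,\frac{(1-X)\,p}{p+X^2(1-p)}. \tag{25}$$

*Proof.* Let $Q$ be the operator on functions of $v$ with kernel $\sigma$. It is symmetric, and $Qv=\bar\mu v$ with $\bar\mu=E(1-2X)=(d-3)/(d+1)$. By Appendix B, $1-Q\ge c$ on functions of mean zero. Put

$$h(x,v)=\int_0^\infty e^{(\gamma-1)\tau}H(x+\tau v,v)\,d\tau,\qquad f(x,v)=h(x,-v),$$

where all three functions are set to zero for positions outside $V$. Then $H=Qh$ and

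$$v\cdot\nabla h=(1-Q-\gamma)h\quad\text{in }V, \tag{26}$$

with $h=0$ for outgoing velocities at the wall.

Let $(\cdot,\cdot)$ be the $L^2$ product, with normalized measure on the sphere. Reversing one flight shows that the $(x,v)$-marginal of $\pi$ is $fH/(f,H)$. Splitting a flight at an intermediate point gives $E_\pi\tau=(f,h)/(f,H)$.

*The eigenfunction.* Normalize $\|h\|=1$, and write $h=\bar h+h_1$, where $\bar h$ is the velocity average. Multiplying (26) by $h$ gives

$$(h_1,(1-Q)h_1)+\tfrac12\mathfrak b=\gamma, \tag{27}$$

where $\mathfrak b$ is the incoming flux of $h^2$ through the wall.

By the invariance principle for the random flight, a particle near the middle of $V$ survives for a time $L^2$, and is again near the middle, with probability bounded below. Hence $\gamma\le CL^{-2}$ and $\|h_1\|\le C/L$.

Let a subscript $\tau$ denote translation of $x$ by $\tau v$. Integrating (26) along lines gives

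$$h_\tau-h=\int_0^\tau[(1-Q-\gamma)h]_s\,ds+e^{(\tau)},\qquad \|e^{(\tau)}\|^2=\tau\mathfrak b. \tag{28}$$

The last term is the jump on entering $V$.

Rescale $x$ by $L$, preserving $L^2$ norms. With $\tau=\epsilon L$, Eq. (28) bounds the change of $\bar h$ under a rescaled translation $\epsilon v$ by $C\epsilon+o(1)$, in mean square over $v$. By the Kolmogorov–Riesz criterion, along subsequences $\bar h$ converges in $L^2$ to some $\varphi\ge0$ with $\|\varphi\|=1$. The same bound shows that $\varphi\in H^1(\mathbb R^d)$. As it vanishes outside $V_0$, it belongs to $H_0^1(V_0)$. We may also assume that $Lh_1$ converges weakly to some $w$, and that $L^2\gamma\to\gamma_0$.

The limits of (26) and of its velocity average are

$$w=\frac{v\cdot\nabla\varphi}{1-\bar\mu},\qquad -D\nabla^2\varphi=\gamma_0\varphi,\qquad D=\frac1{d(1-\bar\mu)}.$$

So $\varphi$ is the Dirichlet ground state, which proves the statement about $\gamma$. Moreover $(w,(1-Q)w)=\gamma_0$. Comparison with (27) forces $L^2\mathfrak b\to0$ and $Lh_1\to w$ strongly. Equation (28) then gives $L(\bar h_\tau-\bar h)\to\tau v\cdot\nabla\varphi$ strongly, with norms bounded by $C(1+\tau)$.

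Write $\simeq$ for equality up to $o(\gamma)$. We have $\|w\|^2/L^2\simeq\gamma/(1-\bar\mu)$, and $w$ is odd in $v$. Hence

$$(f,h)\simeq\|\bar h\|^2\Big[1-\frac\gamma{1-\bar\mu}\Big]. \tag{29}$$

*Flight times.* For a function $\Phi(\tau)$,

$$\langle\Phi\rangle=\frac1{(f,h)}\int_0^\infty e^{(\gamma-1)\tau}\,\Phi(\tau)\,(Qf,H_\tau)\,d\tau .$$

Split both factors of $(Qf,H_\tau)$ into their velocity average and the remainder. Use $(\bar h,\bar h_\tau)=\|\bar h\|^2-\frac12\|\bar h_\tau-\bar h\|^2$ and the strong limits just found. This gives

$$(Qf,H_\tau)\simeq\|\bar h\|^2\Big[1-\gamma\Big(\frac{1-\bar\mu}2\tau^2+2\bar\mu\tau+\frac{\bar\mu^2}{1-\bar\mu}\Big)\Big].$$

The error is dominated by $C\gamma(1+\tau^2)$, so we may integrate. The result is

$$\nu_{\mathcal R}\simeq1+\gamma,\qquad \langle\ln\tau\rangle\simeq-(1+\gamma)\mathcal C-\frac{d-1}{d+1}\gamma. \tag{30}$$

*Orientation of the plane.* Run the conditioned flight in continuous time, starting with $(x,v)$ distributed as $fh/(f,h)$ and $\xi$ uniform. At time $t$ its density is $f_th/(f,h)$, where

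$$\partial_tf_t+v\cdot\nabla f_t=(\tilde Q^*-1+\gamma)f_t,\qquad f_0=f,$$

with no inflow. Here $\tilde Q$ is the collision operator on $(v,\xi)$. The $\xi$-average of $f_t$ remains equal to $f$. The gap inequality (33) of Appendix B gives

$$\tfrac12\frac d{dt}\|f_t-\bar h\|^2\le\gamma\|\bar h\|^2-(c-\gamma)\|f_t-\bar h\|^2 .$$

Thus $\|f_t-f\|=O(1/L)$, uniformly in $t$.

Let $Q_Fh(x,v,\xi)$ be the mean of $F_k\,h(x,v')$ over one collision. Since $|F_k|\le k\ln(1/z)$, the operator $Q_F$ is bounded on $L^2$. The average $\langle F_k\rangle$ is the time average of $(f_t,Q_Fh)/(f,h)$.

The function $F_k$ is unchanged when the component of $n$ transverse to $v$ is reversed. Therefore

$$Q_F1=EF_k,\qquad Q_Fv=E[(1-2X)F_k]\,v,$$

and neither expression depends on $\xi$. Since $h=\bar h+w/L+o(1/L)$, it follows that

$$(f_t-f,Q_Fh)=O(1/L)\,o(1/L)=o(\gamma).$$

So the anisotropy of $\xi$ does not contribute at this order, as was argued for $d=3$ in [2]. We may replace $f_t$ by $f$, and (29) yields

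$$\langle F_k\rangle\simeq EF_k+\gamma\,\frac{d+1}2E[XF_k]=(1+\gamma)EF_k+\gamma\,E[X(1-X)\partial_XF_k].$$

The second equality is an integration by parts against the Beta density. From (4),

$$X(1-X)\,\partial_XF_k=(1-X)\Big[\frac k2-\frac p{p+X^2(1-p)}\Big].$$

Combining this with $E(1-X)=(d-1)/(d+1)$ and (30) gives (25). ∎

To restore units, let $\nu$ be the collision frequency of the infinite system, and let $\lambda_k^0$ be its exponents as calculated in [5]. With $c_0=0$ and $D=(d+1)v^2/(4d\nu)$, the spectrum to order $q^2$ is

$$\boxed{\;\lambda_k(\mathcal R)=\lambda_k^0+Dq^2\Big[\frac{\lambda_k^0}\nu-(c_k-c_{k-1})\Big],\qquad k=1,\dots,d-1.\;} \tag{31}$$

The precise meaning of this formula, including its errors, is given by Theorems 1 and 4.

In two dimensions $c_1=\frac12$. In three dimensions, for $k=1$, the mean of $p/[p+X^2(1-p)]$ over $p$ is $1/(1+X)$. This gives

$$c_1=2\ln2-\tfrac34,\qquad c_2=1.$$

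Equation (31) then reproduces the exponent found in [2] for $d=2$, and both exponents found there for $d=3$. In every dimension $c_{d-1}=(d-1)/2$, which reproduces the sum of exponents and the entropy of [6].

The individual corrections for $d\ge4$ appear to be new. As an example, in five dimensions the integrals give

$$c_1=\tfrac{19}3-8\ln2,\qquad c_2=\tfrac{2\pi^2-16}3,\qquad c_3=24\ln2-15,\qquad c_4=2. \tag{32}$$

## VI. Discussion

We have shown that the random flight gives every Lyapunov exponent on the repeller, including its density-independent term, for a typical frozen configuration. This holds although a surviving particle revisits scatterers indefinitely. The reason is that an ordinary collision spreads even a small patch of the front over many targets, and their statistics are controlled uniformly by Lemma 3. We close with some remarks.

1. The entropy in Theorem 1(iii) is obtained by counting itineraries. It does not rely on Eq. (1), and so it supplies an independent determination of the kind asked for in [2].

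2. Equation (8) contains the boundary layer and all higher orders in $1/L$. In general it requires the stationary distribution of the plane $\xi$, which cannot be assumed isotropic. Theorem 4 justifies that simplification through order $L^{-2}$ only.

3. Van Beijeren and Mülken [6] caution that strongly reweighted stretching factors can be dominated by atypical parts of the configuration. This does not affect our proof. The large factor $2\tau/a$ is raised only to powers that vanish with $a$.

4. The limits are taken in the order $t\to\infty$, $a\to0$, $L\to\infty$. We have not treated $L\to\infty$ at fixed density. At fixed $a$ we confine the long-time growth rates to intervals that shrink as $a\to0$. We do not prove that these rates converge, nor do we construct an invariant measure on the repeller.

5. The case $K=2$ is not covered. Extending the proof to it would require a replacement for the bound on nearby targets in Section IV D, valid for clusters of almost touching spheres.

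## Appendix A: The distribution of scatterers

We prove Lemma 3 with the birth-and-death construction of a hard-core gas [18]. Let points be born throughout $\mathbb R^d$ at rate $\rho$ per unit volume, at all times, with independent exponential lifetimes of mean one. Accept a point born in the container if no accepted living point is within $Ka$ of it. The container is empty at arbitrarily early times, so this rule is well defined. By detailed balance, the accepted points alive at time zero have the law of our centres.

Let $\Pi$ be the Poisson process of all points alive at time zero. Call one of them safe if no other point within $4r$ is alive either at its birth or at time zero. Then (S0) holds. A given point is unsafe with probability $O(\rho r^d)=O(a^{1-1/(2d)})\le\eta$.

The expected number of $(d+1)$-tuples violating (S2) is $O(\rho^{d+1}r^{d^2})=O(a^{1/2})$.

For (S1), it suffices to treat a family of cylinders whose size is polynomial in $1/a$, since each cylinder lies in a member of such a family with comparable dimensions. The first bound is the Poisson tail estimate.

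For the second, divide space into cubes of diameter $r$. In each cube, count the unsafe points belonging to the cylinder and truncate this count at $d$. The truncation changes nothing when (S2) holds. The cubes fall into $C_d$ classes, within each of which these bounded variables are independent. Their total mean is at most $\eta\rho\mathcal V$. Chernoff's inequality gives the bound, with a failure probability smaller than any prescribed power of $a$ if $C$ is large.

For (S3), fix $y$ and $I$, and let $N(v)$ be the number of clear entries in direction $v$ with parameters in $I$. The centres giving entries in $d\tau\,dn$ fill a volume $a^{d-1}(-n\cdot v)_+\,d\tau\,dn$. The tube that must be empty has Poisson mean $\tau(1+O(\delta))+O(r)$. The Mecke formula for Poisson processes now gives the stated main term as the expectation.

Truncate $N(v)$ at $\mathcal L^2$. This changes nothing when (S1) holds, and changes the mean by less than any power of $a$. Outside the ball of radius $r$ about $y$, tubes in directions separated by $C\eta$ are disjoint. Divide the directions into $O(\eta^{1-d})$ sets of diameter at most $\eta$, and group these sets into $C_d$ separated classes. Within a class, the integrals of $N(v)$ over the sets are independent and bounded by $C\eta^{d-1}\mathcal L^2$.

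By Hoeffding's inequality, a deviation of size $\eta^{1/4}$ has probability at most $C\exp(-c\eta^{-1/2}\mathcal L^{-4})$. There are only polynomially many pairs $(y,I)$, so a union bound completes the proof. ∎

## Appendix B: The distribution of expanding planes

We prove the uniform lower bounds on transition probabilities used in Sections II and V.

Two collisions with normals $n$ and $-n$ take $v$ to $v'$ and back to $v$. By (2), they change the plane to

$$(1+\vartheta\,ee^T)\xi,\qquad \vartheta=z^{-4}-1,$$

where $e$ is the unit vector along $n+zv$. Any unit vector $e\in v^\perp$ can occur.

The derivative at $\vartheta=0$ is the rank-one map that sends $e'\in\xi$ to $(e\cdot e')$ times the component of $e$ orthogonal to $\xi$. Such maps span the tangent space of the Grassmannian. Choose $k(d-1-k)$ successive pairs of collisions whose maps form a basis. For small positive values of the $\vartheta$'s, the resulting plane depends on them with full rank.

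Append $d$ non-grazing collisions with linearly independent outgoing velocities. The last normal moves the final velocity with full rank. The flight times move the final position with full rank, without affecting $(v,\xi)$.

Thus the map from the step parameters to the final state is a submersion at this sequence. We may take the sequence to start in the interior of $V$ and to have short flights. The parameters have a continuous positive density there. By the implicit function theorem, there is an open set $\mathcal O$ of initial states from which the law after these steps dominates a fixed multiple of volume on a fixed open set.

First ignore positions. The chain $(v,\xi)$ commutes with the transitive action of $SO(d)$, and therefore preserves the uniform measure. By the preceding paragraph, one of its powers dominates a multiple of the random walk whose increments are uniform in an open subset of $SO(d)$. Sufficiently high powers of that subset cover the compact connected group. Hence some power $\tilde Q^j$ dominates $c$ times the uniform measure, from every initial state.

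It follows that $\|\tilde Q^j\psi\|\le(1-c)\|\psi\|$ for $\psi$ of mean zero. In the stationary chain, the mean square increment of $\psi$ over $j$ steps is at most $j^2$ times that over one step. Therefore

$$(\psi,(1-\tilde Q)\psi)\ge j^{-2}(\psi,(1-\tilde Q^j)\psi)\ge cj^{-2}\|\psi\|^2. \tag{33}$$

Restricting to functions of $v$ gives the gap for $Q$.

Finally, include positions. From any state, one step reaches a given small interior ball with probability bounded below, by convexity and compactness. A further $j$ steps with very short flights then reach $\mathcal O$ with probability bounded below. So a fixed power of $T_0$ dominates a fixed nonzero measure, uniformly in the initial state. The same is true of $\mathcal P$, because $\mathcal P\ge(\inf H/\sup H)\,T_0$. ∎
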